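\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{ba}{Black Box Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\SP}{\mathit{SPACE}}

\title{Approximating Subadditive Hadamard Functions\\ Without Finding Heavy Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some matrices that arise from data streams cannot be updated entry by entry, although the sum
of any chosen set of their rows can be sketched. Braverman, Roytman and Vorsanger~\cite{BRV}
showed how to obtain a $(1\pm\epsilon)$-approximation of $\sum_{i,j}g(a_{ij})$ for such a matrix
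when $g$ is even and subadditive. Their reduction uses two blackbox algorithms: an accurate one
for sums of rows, and a coarse $r(n)$-approximation for the matrix itself. We give a short,
self-contained proof of their theorem. Our algorithm runs the first blackbox on independent
random sets of rows, rescales the answers, and returns one order statistic. The analysis
consists of one inequality, one telescoping sum, and Chebyshev's inequality. The second blackbox
is not needed, and the overhead on the space of the first drops from
$O(\epsilon^{-5}r^4(n)\log^8 n)$ to $O(\epsilon^{-3}\log^3(n/\epsilon))$.
\end{abstract}

\section{Introduction}

Deciding how far two columns of a table are from being independent is a basic statistical task.
Indyk and McGregor~\cite{IM08} posed it in the streaming model, where the table is read once and
memory is scarce. They gave an $O(\log n)$-approximation of the $L_1$ distance between the joint
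distribution and the product of the marginals, and Braverman and Ostrovsky~\cite{BO10} improved
the ratio to $1\pm\epsilon$.

Braverman, Roytman and Vorsanger~\cite{BRV} derived a much smaller space bound from a general
reduction. It concerns the quantity $\|g[A]\|_1=\sum_{i,j}g(a_{ij})$, where $g$ is even and
subadditive and the matrix $A$ is \emph{implicit}, that is, accessible only through blackbox
algorithms. Their proof has three layers. The first detects, identifies and weighs a row that
dominates a submatrix. The second uses hashing to find all heavy rows. The third passes these
rows to the Recursive Sum algorithm of~\cite{recursive}, whose analysis is imported.

In this paper we prove their main theorem, with a weaker hypothesis and a better space bound,
using none of these layers. Our algorithm never identifies a row and never tests whether a row
is heavy.

\subsection*{Motivating Problem}

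The following example shows where implicit matrices come from.

\begin{problem}\label{prob:ind}
A stream contains $m$ pairs from $[n]\times[n]$, where $[n]=\{1,\dots,n\}$. Let $f_{ij}$ count
the occurrences of $(i,j)$, and put $f_{i\cdot}=\sum_j f_{ij}$ and $f_{\cdot j}=\sum_i f_{ij}$.
In one pass, approximate $\sum_{i,j}|a_{ij}|$, where
\[
a_{ij}=\frac{f_{ij}}{m}-\frac{f_{i\cdot}f_{\cdot j}}{m^2}.
\]
\end{problem}

Because of the product term, $A$ is not a linear function of the counts $f_{ij}$. However, for
a set of rows fixed in advance, the sum of these rows is a linear combination of two ordinary
frequency vectors, and so it is easy to sketch (see Section~\ref{sec:app}). The difficulty is
that entries cancel when rows are added, so the norm of the sum may be far below the sum of
the norms.

\subsection*{Contributions and Techniques}

Our contribution is a simpler algorithm and proof for the reduction of~\cite{BRV}. Write
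$U=\|g[A]\|_1$. In one \emph{trial} we pick a level $\ell$ uniformly from $[L]$, where
$L=O(\log(n/\epsilon))$, and sample rows at rate $2^{-\ell}$. We add the sampled rows, ask the
blackbox for the $g$-weight of the sum, multiply it by $2^\ell$, and divide it by a uniform
number from $(1,2]$. Call the result $Z$. The proof has three steps.

\begin{enumerate}
\item Passing a weight through a ramp function makes it additive over rows, up to an error that
is a sum over \emph{pairs} of sampled rows (Lemma~\ref{lem:pair}). This is our only use of
subadditivity, and pairwise independence gives the expectation of the error bound.
\item The ramps at the $L$ levels telescope. Hence $\Pr[Z>\lambda]\approx U/(L\lambda)$ for a
suitable range of $\lambda$, however $U$ is spread among the rows (Lemma~\ref{lem:tail}).
\item An upper quantile of independent trials is therefore proportional to $U$. Computing a
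quantile requires no prior estimate of $U$, which is why the coarse blackbox disappears.
Relative errors in the answers change a quantile by at most the same relative error.
\end{enumerate}

Table~\ref{tab:results} shows the resulting bound for Problem~\ref{prob:ind}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
Reference & Memory for a $(1\pm\epsilon)$-approximation\\ \hline
\cite{BO10} & $O(\epsilon^{-1024}\log^{1024}(nm))$\\ \hline
\cite{BRV} & $O(\epsilon^{-7}\log^{12}(n)\log^2(nm/\epsilon))$\\ \hline
\cite{LWY} & $(\epsilon^{-1}\log n)^{O(1)}$, for $m=n^{O(1)}$\\ \hline
Corollary~\ref{cor:ind} & $O(\epsilon^{-5}\log^3(n/\epsilon)\log(nm/\epsilon))$\\ \hline
\end{tabular}
\caption{Space Bounds for the $L_1$ Distance on Streams of Pairs}
\label{tab:results}
\end{table}

\subsection{Related Work}

Subsampling at geometric rates, with randomly placed boundaries between weight classes, is due
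to Indyk and Woodruff~\cite{IW05}. Our level and our random divisor come from this method. For
sums of norms, Andoni, Do Ba, Indyk and Woodruff~\cite{ADIW} and Verbin and Zhang~\cite{VZ} used
subsampling and hashing to obtain constant-factor approximations. The latter work, like ours,
rescales sums of sampled rows by the inverse of the sampling rate.

The closest work after~\cite{BRV} is that of Li, Woodruff and Yasuda~\cite{LWY}. They build a
heavy hitter structure from a sketch for vectors and combine it with the level sets
of~\cite{IW05}. Their results go beyond ours in covering $k$-tuples and functions with only an
approximate triangle inequality. In particular, lifting a vector sketch to a sum over rows is a
known principle, and polylogarithmic space for the $L_p$ distances of Section~\ref{sec:app} is
already obtained in~\cite{LWY}.

The Precision Sampling method of Andoni, Krauthgamer and Onak~\cite{AKO} is an earlier
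simplification of~\cite{IW05}. It estimates a sum by counting randomly scaled terms that exceed
a threshold, and we borrow this idea. Their streaming algorithms multiply the input by real
weights and then estimate individual coordinates with a heavy hitter sketch. Here rows can only
be kept or dropped, and $g$ need not be homogeneous. Reading a sum from an order statistic of
heavy-tailed variables is also familiar from Indyk's stable sketches~\cite{stable} and from the
priority sampling of Duffield, Lund and Thorup~\cite{DLT}.

What is new here, to our knowledge, is the use of Lemma~\ref{lem:pair} to compute the tail of a
single rescaled query, which makes recovering individual rows unnecessary.

\section{Problem Definition and Notation}

Throughout, $A=(a_{ij})$ is a real $n\times n$ matrix with $n\ge2$, and $0<\epsilon\le1$. The
function $g:\mathbb{R}\to[0,\infty)$ satisfies
\[
g(0)=0,\qquad g(-x)=g(x),\qquad g(x+y)\le g(x)+g(y).
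\]
Applying $g$ to each entry of a matrix $B$ gives the matrix $g[B]$; such entrywise maps are
called \emph{Hadamard functions}.

\begin{problem}\label{prob:gen}
Given blackbox access to $A$, compute a $(1\pm\epsilon)$-approximation of $\|g[A]\|_1$.
\end{problem}

We use the access model of~\cite[Section 2]{BRV}. Let $J$ be the all-ones row vector, and for
$H:[n]\to\{0,1\}$ let $I_H$ be the diagonal matrix with entries $H(1),\dots,H(n)$. Thus
$JI_HA$ is the sum of the rows selected by $H$.

\begin{ba}[$BA1$]
Given $A$ and a hash function $H:[n]\to\{0,1\}$, it returns a $(1\pm\epsilon')$-approximation of
$\|g[JI_HA]\|_1$ with probability at least $1-\delta_1$. Its space, including its answer, is
$\SP1(n,\delta_1,\epsilon')$ bits.
\end{ba}

Our main theorem solves Problem~\ref{prob:gen} with this blackbox alone.

\begin{theorem}\label{thm:main}
Suppose that $BA1$ is available with $\epsilon'=\epsilon/2$ and some $\delta_1\le1/3$. Then there
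is an algorithm that runs copies of $BA1$ in parallel, outputs a $(1\pm\epsilon)$-approximation
of $\|g[A]\|_1$ with probability at least $9/10$, and uses space
\[
O\!\left(\frac{1}{\epsilon^3}\log^3\!\left(\frac n\epsilon\right)\SP1(n,\delta_1,\epsilon/2)\right).
\]
\end{theorem}

Theorem~1 of~\cite{BRV} assumes in addition a blackbox that approximates $\|g[I_HA]\|_1$ within
a factor $r(n)\ge1$ in space $\SP2(n,\delta_2)$. It gives constant success probability in space
\begin{equation}\label{eq:old}
O\!\left(\frac{r^4(n)}{\epsilon^5}\Big(\log^{10}(n)+\log^8(n)\,\SP1(n,\delta_1,\epsilon/2)
+\log^9(n)\,\SP2(n,\delta_2)\Big)\right).
\end{equation}
Since $\log(n/\epsilon)=O(\epsilon^{-1/3}\log n)$, our bound is
$O(\epsilon^{-4}\log^3(n)\,\SP1(n,\delta_1,\epsilon/2))$, which is dominated by the middle term
of~\eqref{eq:old}. So Theorem~\ref{thm:main} implies their theorem, whether $\delta_1$ is a small
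constant or inverse polylogarithmic.

The proof uses two definitions.

\begin{definition}[Weights]
Row $i$ has \textbf{weight} $u_i=\sum_j g(a_{ij})$, so that $U=\sum_i u_i=\|g[A]\|_1$. A set
$S\subseteq[n]$ has \textbf{aggregate weight} $F(S)=\sum_j g\big(\sum_{i\in S}a_{ij}\big)$. This
is the quantity that $BA1$ approximates when $S=H^{-1}(1)$.
\end{definition}

\begin{definition}[Ramp Function]
For $x\ge0$, the \textbf{ramp} is $\psi(x)=\min(x,2)-\min(x,1)$.
\end{definition}

The ramp vanishes on $[0,1]$, is $1$-Lipschitz, and satisfies $0\le\psi(x)\le x$. If $t$ is
uniform on $(1,2]$, then $\psi(x)=\Pr[t<x]$.

\section{Subadditive Approximations}

In this section we show that the ramp of an aggregate weight is close to the sum of the ramps
of the row weights. We start from the triangle inequality, which also underlies Theorem~2
of~\cite{BRV}. Since $g$ is even and subadditive, $|g(x+y)-g(x)|\le g(y)$. For $h\in S$, take
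$x=a_{hj}$ and $y=\sum_{i\in S\setminus\{h\}}a_{ij}$, bound $g(y)$ by subadditivity, and sum over
$j$. This gives
\begin{equation}\label{eq:tri}
|F(S)-u_h|\le\sum_{i\in S\setminus\{h\}}u_i .
\end{equation}

\begin{lemma}\label{lem:pair}
For every $S\subseteq[n]$ and $c>0$,
\[
\Big|\psi\big(cF(S)\big)-\sum_{i\in S}\psi(cu_i)\Big|
\le 2c^2\sum_{i\in S}\ \sum_{i'\in S\setminus\{i\}}u_iu_{i'} .
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $cg$, we may assume $c=1$. Let $W=\sum_{i\in S}u_i$. If $W\le1$, then $F(S)$ and
all $u_i$ with $i\in S$ are at most $1$, and the left side is zero. Otherwise, let $h$ be a row
of largest weight in $S$ and put $R=W-u_h$. By~\eqref{eq:tri} and the Lipschitz property,
$\psi(F(S))$ is within $R$ of $\psi(u_h)$. So is $\sum_{i\in S}\psi(u_i)$, because
$0\le\psi(u_i)\le u_i$. Hence the left side is at most
\[
2R\le 2WR=2\sum_{i\in S}u_i(W-u_h)\le2\sum_{i\in S}u_i(W-u_i). \qedhere
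\]
\end{proof}

\section{Algorithm for Summing the Rows}

We first analyze one trial with an exact answer, and then give the algorithm. Set
\[
d=\lceil 80/\epsilon\rceil,\qquad L=2\lceil\log_2(nd^2)\rceil,\qquad K=L^2d^3 .
\]
Since $2^{L/2}\ge nd^2$ and $2^{L/2}\ge L$, we have $2^L\ge nd^2L$.

\begin{definition}[Trial]\label{def:trial}
A \textbf{trial} chooses $\ell$ uniformly from $[L]$, and then a pairwise independent hash
function $H:[n]\to\{0,1\}$ with $\Pr[H(i)=1]=2^{-\ell}$. Independently, it chooses $t$ uniformly
from $(1,2]$. With $S=H^{-1}(1)$, the \textbf{value} of the trial is $Z=2^\ell F(S)/t$.
\end{definition}

For $H$ we use the standard construction. View $[n]$ as a subset of the field with $2^L$
elements, draw uniform field elements $\alpha$ and $\beta$, and let $H(i)=1$ when the first
$\ell$ bits of $\alpha i+\beta$ are zero. This takes $O(L)$ bits.

\begin{lemma}\label{lem:tail}
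If $\lambda\ge U>0$, then
\[
\left|\Pr[Z>\lambda]-\frac{U}{L\lambda}\right|\le\frac{2U^2}{\lambda^2}+\frac{n2^{-L}}{L}.
\]
\end{lemma}

\begin{proof}
Fix $\ell$ and let $c=2^\ell/\lambda$. Given $S$, the event $Z>\lambda$ is the event $t<cF(S)$,
which has probability $\psi(cF(S))$. Each row lies in $S$ with probability $2^{-\ell}$, and each
pair of distinct rows with probability $4^{-\ell}$. Taking expectations in Lemma~\ref{lem:pair}
gives
\begin{equation}\label{eq:level}
\Big|\Pr[Z>\lambda\mid\ell]-\sum_{i=1}^n2^{-\ell}\psi(2^\ell u_i/\lambda)\Big|
\le2c^24^{-\ell}U^2=\frac{2U^2}{\lambda^2}.
\end{equation}
For $0\le v\le1$, the ramps telescope:
\[
\sum_{\ell=1}^L2^{-\ell}\psi(2^\ell v)
=\sum_{\ell=1}^L\big(\min(v,2^{1-\ell})-\min(v,2^{-\ell})\big)=v-\min(v,2^{-L}).
\]
With $v=u_i/\lambda$, this shows that
$\sum_\ell\sum_i2^{-\ell}\psi(2^\ell u_i/\lambda)$ is within $n2^{-L}$ of $U/\lambda$.
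Averaging~\eqref{eq:level} over $\ell\in[L]$ finishes the proof.
\end{proof}

\subsection{Sum from an Order Statistic}

Algorithm~\ref{alg:sum} performs $K$ trials. It replaces $F(S)$ by the answer of the blackbox,
and it replaces the real number $t$ by the integer $\tau=\lceil dt\rceil$, which is uniform on
$\{d+1,\dots,2d\}$.

\begin{algorithm}[H]
\caption{Algorithm Estimate-Sum}\label{alg:sum}
\begin{algorithmic}
\For{$k=1$ to $K$, independently and in parallel}
\State Choose $\ell$ and $H$ as in Definition~\ref{def:trial}, and $\tau$ uniformly from
$\{d+1,\dots,2d\}$
\State Let $y$ be the median of $O(\log K)$ independent runs of $BA1(A,H)$ with
$\epsilon'=\epsilon/2$
\State Let $s_k=2^\ell y/\tau$
\EndFor
\State Return $Y=s^*/L$, where $s^*$ is the $d^2$-th largest of $s_1,\dots,s_K$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
With probability at least $9/10$, Algorithm~\ref{alg:sum} returns $Y$ with $|Y-U|\le\epsilon U$.
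\end{theorem}

\begin{proof}
Since $\delta_1\le1/3$, Hoeffding's inequality shows that each median $y$ lies in
$(1\pm\epsilon/2)F(S)$ except with probability $1/(20K)$. So all $K$ medians are accurate except
with probability $1/20$. If $U=0$, then every $F(S)$ is zero and accurate medians give $Y=0$.
Assume now that $U>0$.

Generate each $\tau$ as $\lceil dt\rceil$. Let $Z_1,\dots,Z_K$ be the values of the resulting
independent trials, and let $Z^*$ be the $d^2$-th largest of them. Since
$dt\le\tau\le(1+1/d)\,dt$, accurate medians put each $s_k$ between
$\frac{1-\epsilon/2}{1+1/d}\cdot\frac{Z_k}{d}$ and $(1+\epsilon/2)\frac{Z_k}{d}$. Order
statistics are monotone, so in this event
\begin{equation}\label{eq:sandwich}
\frac{1-\epsilon/2}{1+1/d}\cdot\frac{Z^*}{Ld}\le Y\le(1+\epsilon/2)\frac{Z^*}{Ld}.
\end{equation}

It remains to locate $Z^*$. For $z\in\{1-20/d,\,1+20/d\}\subseteq[3/4,5/4]$, let $X_z$ count the
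trials whose value exceeds $\lambda=LdU/z$. Multiplying the bound of Lemma~\ref{lem:tail} by
$K=L^2d^3$ gives
\[
\big|\mathbb{E}[X_z]-zd^2\big|\le2z^2d+nLd^32^{-L}\le5d .
\]
As $X_z$ is binomial, $\mathrm{Var}[X_z]\le\mathbb{E}[X_z]\le2d^2$. By Chebyshev's inequality,
$|X_z-zd^2|<20d$ except with probability $2d^2/(15d)^2<1/100$. When this holds for both choices
of $z$, we have $X_{1-20/d}<d^2<X_{1+20/d}$, and therefore
\[
\frac{U}{1+20/d}<\frac{Z^*}{Ld}\le\frac{U}{1-20/d}.
\]
Combining this with~\eqref{eq:sandwich} and $20/d\le\epsilon/4$, we get
\[
(1-\epsilon)U\le\Big(1-\frac\epsilon2-\frac{21}d\Big)U\le Y
\le\frac{1+\epsilon/2}{1-\epsilon/4}\,U\le(1+\epsilon)U .
\]
The total failure probability is at most $1/20+2/100<1/10$.
\end{proof}

\subsection{Space Bounds}

\begin{lemma}\label{lem:space}
Algorithm~\ref{alg:sum} uses
$O(\epsilon^{-3}\log^3(n/\epsilon)\,\SP1(n,\delta_1,\epsilon/2))$ bits.
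\end{lemma}

\begin{proof}
Each trial stores $\ell$, $\tau$ and $H$ in $O(L)$ bits and runs $O(\log K)=O(L)$ copies of
$BA1$. Its score $s_k$ is one of their answers times a ratio of $O(L)$-bit integers, so the
scores can be stored and compared within the same space. The total is
$O(KL\cdot\SP1(n,\delta_1,\epsilon/2))$, and $KL=(dL)^3=O(\epsilon^{-3}\log^3(n/\epsilon))$.
\end{proof}

Theorem~\ref{thm:correct} and Lemma~\ref{lem:space} together prove Theorem~\ref{thm:main}. All
hash functions are chosen before $A$ is accessed, so the algorithm makes one pass whenever
$BA1$ does.

\section{Applications}\label{sec:app}

We return to Problem~\ref{prob:ind}, allowing $g(x)=|x|^p$ for any fixed $0<p\le1$.

\subsection*{Space Bounds for Measuring Independence}

To build $BA1$ we use the following consequence of a result of Kane, Nelson and
Woodruff~\cite[Theorem 2.1]{KNW}. For fixed $0<p<2$, vectors $v\in\{-M,\dots,M\}^n$ have a
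randomized linear sketch that can be maintained in $O(\epsilon^{-2}\log(nM/\epsilon))$ bits,
including its seed, and that yields a $(1\pm\epsilon)$-approximation of $\|v\|_p$ with
probability at least $2/3$.

\begin{corollary}\label{cor:ind}
Fix $0<p\le1$, and let $A$ be the matrix of Problem~\ref{prob:ind}. A one-pass algorithm using
$O(\epsilon^{-5}\log^3(n/\epsilon)\log(nm/\epsilon))$ bits returns a
$(1\pm\epsilon)$-approximation of $\sum_{i,j}|a_{ij}|^p$ with probability at least $9/10$.
\end{corollary}

\begin{proof}
Given $H$, put $x_j=\sum_iH(i)f_{ij}$, $w_j=f_{\cdot j}$ and $q=\sum_jx_j$. Each pair in the
stream increments at most one coordinate of $x$ and one of $w$. We can therefore maintain $m$,
$q$, and the images of $x$ and $w$ under the same linear sketch. At the end, linearity gives the
sketch of
\[
v=mx-qw=m^2JI_HA,
\]
an integer vector with entries of absolute value at most $m^2$. Since
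$\|g[JI_HA]\|_1=m^{-2p}\|v\|_p^p$, running the sketch with accuracy $\epsilon/4$ and rounding the
answer implements $BA1$ with $\epsilon'=\epsilon/2$ and $\delta_1=1/3$ in
$O(\epsilon^{-2}\log(nm/\epsilon))$ bits. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
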